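# A universal threshold for classifying gravitational wave bursts with Bayesian evidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feroz et al. observed, for seventeen simulated LISA bursts, that the Bayesian evidence starts to separate cosmic string cusps from sine-Gaussians at about the signal-to-noise ratio (SNR) at which it starts to detect them. We derive the general law behind this observation. A burst lies in one of $N$ segments of Gaussian noise, and the two competing models have arbitrary priors in any dimension. We show that the detection threshold of every waveform is sharp, with bounds that are attained. Below the thresholds of both models, the evidence ratio keeps its pure-noise value. For every method of analysis, the data are equivalent to a report that either reveals the burst segment or is blank. The error is explicit, and its order, $\ln\ln N/\sqrt{\ln N}$, cannot be improved. It follows that the power to classify equals the power to detect, minus the confusion that would remain if the segment were known. For cusps and sine-Gaussians in LISA, the evidence detects and correctly classifies every source of SNR $\rho$ with probability $\Phi(\rho-\sqrt{2\ln N})+o(1)$, which is the limit even for detecting a known waveform. Finally, the absolute evidence separates a template family from all unmodelled bursts with asymptotically minimax error. This succeeds at the detection threshold if and only if the time–frequency volume is $o(\ln^2N)$.

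## 1. Introduction

A short burst in the data of the Laser Interferometer Space Antenna (LISA) must first be found and then assigned to a type of source. Feroz et al. [1] used the Bayesian evidence for both tasks. They detected cosmic string cusps at SNRs of 7–11 and sine-Gaussians at 8–11. In sixteen of seventeen cases, the evidence ratio began to favour the true model at the detection threshold. They left open how to recognise a burst that belongs to neither model.

Related work has developed cusp searches [2,3], revised the expected rates [4] and separated bursts from glitches [5]. Recent injection studies show that detection and classification can come apart at low SNR [6]. The analytic descriptions of the evidence ratio in this field use high-SNR expansions about a best fit [7,8]. These do not describe the passage through the detection threshold.

The closest rigorous results concern a signal in one of many channels. They treat particular signal distributions: Rayleigh channels [9], a signal of known shape [10,11], or one of unknown energy [12]. An "all-or-nothing" transition is also known for estimation under uniform priors on nearly orthogonal signals of equal SNR [13].

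We place no restriction on the waveform priors. The main idea is that the log-evidence is convex in the data, which prevents any prior from putting much weight on borderline bursts. Our tools are Ehrhard's inequality [14] and a consequence of it due to Gozlan, Madiman, Roberto and Samson, found independently by van Handel [15]. They lead to our main results, Theorems 1 and 2, which to our knowledge are new. We then apply these to the two families of [1] and treat unmodelled bursts. All results are analytic.

Section 2 sets out the inference problem, the convexity bounds, the waveforms, the detector and the priors. Section 3 derives the detection threshold and the law of model selection, followed by the two applications. Section 4 discusses their scope.

## 2. Methodology

### 2.1 Bayesian inference

We whiten the data and divide them into $N\ge2$ segments $s_1,\dots,s_N\in\mathbb R^d$. We write $L=\ln N$. The noise in each segment is independent, with standard Gaussian law $\gamma$, and a waveform $h$ has SNR $\|h\|$. The standard normal distribution function is $\Phi$, and $\bar\Phi=1-\Phi$.

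A burst model $m=1,2$ is any probability measure $\pi_m$ on $\mathbb R^d$ other than the point mass at zero. Under model $m$, a waveform drawn from $\pi_m$ is added to a uniformly chosen segment $J$. Relative to noise, the evidences of one segment and of the whole stream are

$$b_m(x)=\int e^{\langle x|g\rangle-\|g\|^2/2}\,\pi_m(dg),\qquad B_m=\frac{\mathcal Z_m}{\mathcal Z_0}=\frac1N\sum_{i=1}^N b_m(s_i).\tag{1}$$

The segment containing the burst has law $\gamma_m=b_m\gamma$. The laws of the stream under noise and under the two models are $P_0,P_1,P_2$.

We measure the power to separate two hypotheses by their total variation distance, $\mathrm{TV}$. It equals one minus the smallest possible sum of the two error probabilities, and the evidence ratio attains it.

If a real burst has a part $h_{\rm out}$ outside its segment, discarding that part changes any probability by at most $\|h_{\rm out}\|/\sqrt{2\pi}$.

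### 2.2 Convexity and the evidence of noise

By Hölder's inequality, $\ell=\ln b$ is convex for every prior. We use two published results.

*Ehrhard's inequality* [14]. For nonempty convex sets $C,C'$ and $0\le\lambda\le1$,

$$\Phi^{-1}\big(\gamma(\lambda C+(1-\lambda)C')\big)\ge\lambda\,\Phi^{-1}(\gamma(C))+(1-\lambda)\,\Phi^{-1}(\gamma(C')).\tag{2}$$

*The deviation bound* [15]. If $\ell$ is convex and $\int e^\ell d\gamma=1$, then

$$\gamma(\ell\ge u)\le\bar\Phi(\sqrt{2u})\qquad(u\ge0).\tag{3}$$

**Lemma 1.** For every prior, $t\,\gamma(b>t)\le1$ for $t>0$, and

$$t\,\gamma(b>t)\le(4\pi\ln t)^{-1/2}\qquad(t>1).\tag{4}$$

Suppose also that $g=Av$, where $\ln A$ is uniform on an interval of length $\Lambda$ and independent of the random waveform $v$. Then

$$t\,\gamma(b>t)\le\frac1{\Lambda\ln t}+\frac{e^2}{t}\qquad(t\ge e^2).\tag{5}$$

*Proof.* The first bound is Markov's inequality. Equation (4) follows from (3) and $\bar\Phi(x)\le e^{-x^2/2}/(x\sqrt{2\pi})$.

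For (5), put $u=\ln t$ and let $n\sim\gamma$. Changing measure from $\gamma$ to $b\gamma$ gives

$$t\,\gamma(b>t)=E\big[e^{-(\ell(n+Av)-u)};\ \ell(n+Av)>u\big].$$

Fix $v$ and $n$, put $\beta=b(n)$, and suppose that $a=u-\ln\beta\ge2$. The convex function $A\mapsto\ell(n+Av)$ starts at $u-a$. It therefore crosses $u$ at most once, say at $A_*$, and beyond that point it exceeds $u$ by at least $a(A/A_*-1)$. The average over $A$ is thus at most

$$\frac1\Lambda\int_{A_*}^\infty e^{-a(A/A_*-1)}\frac{dA}{A}\le\frac1{\Lambda(u-\ln\beta)}.$$

This is concave in $\beta$ on $(0,e^{u-2}]$, so it lies below its tangent at $\beta=1$. The tangent is positive for all $\beta\ge0$, and its mean is $1/(\Lambda u)$ because $E\beta=1$. The remaining event $\beta>e^{u-2}$ has probability at most $e^{2-u}$. ∎

Let $\eta(t)$ be the least of these bounds that applies to both models, and define

$$\delta=\inf_{0<\tau\le N}\left\{\Big(\frac1{2N}\int_0^\tau\eta(t)\,dt\Big)^{1/2}+\int_\tau^N\eta(t)\,\frac{dt}t\right\}.\tag{6}$$

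The choices $\tau=N/\sqrt L$ and $\tau=N/L$ give, respectively,

$$\delta\le(1+o(1))\frac{\ln L}{4\sqrt{\pi L}}\ \ \text{for all priors},\qquad \delta=O\Big(\frac{\ln L}{L}\Big)\ \ \text{for log-uniform amplitudes with }\Lambda\ge1.\tag{7}$$

We call a segment *loud* if it lies in

$$\mathcal D=\{x:\max(b_1(x),b_2(x))>N\}.$$

Let $c_m=\gamma_m(\mathcal D^c)$ be the probability that a burst from model $m$ is not loud.

**Lemma 2.** We have $N\gamma(\mathcal D)\le2\eta(N)$. Let $Y_i=b_m(n_i)\mathbf 1\{n_i\notin\mathcal D\}$ for independent noise segments $n_i$. Then for every $N'\le N$,

$$E\Big|\frac1N\sum_{i=1}^{N'}(Y_i-c_m)\Big|\le2\delta.\tag{8}$$

*Proof.* The first claim is Lemma 1 at $t=N$. For the second, note that $EY_i=c_m$ and $0\le Y_i\le N$. Write $Y_i=\min(Y_i,\tau)+(Y_i-\tau)_+$.

The first part has second moment at most $2\int_0^\tau\eta\,dt$. By Cauchy–Schwarz it contributes at most $(2N^{-1}\int_0^\tau\eta\,dt)^{1/2}$ to (8). The second part has mean at most $\int_\tau^N\eta\,dt/t$, and after centring it contributes at most twice this. ∎

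### 2.3 Burst waveform models

Our application uses the linearly polarised waveforms of [1]. Apart from the phase $e^{2\pi ift_c}$ and constant factors, the cusp and sine-Gaussian spectra are

$$\tilde h_{\rm cs}=Af^{-4/3}\Big(1+\frac{f_{\rm low}^2}{f^2}\Big)^{-4}\min\{1,e^{1-f/f_{\max}}\},\qquad \tilde h_{\rm sg}=\frac{AQ}{f_c}\,e^{-Q^2(f-f_c)^2/2f_c^2}.\tag{9}$$

We measure $t_c$ at the detector and keep frequencies up to 0.5 Hz.

### 2.4 Detector model

We take the static, equal-arm response [4, Eq. (9)] and the noise spectrum of [1], without a long-wavelength approximation. A common factor $\sin(2\pi ft_L)$, where $t_L$ is the light travel time along an arm, cancels on whitening. The two whitened channels are then

$$\tilde h(f)\,\frac{f}{\sqrt{S(f)}}\sum_{i=1}^3p_i\,G_i(f,\hat{\mathbf k}).\tag{10}$$

Here $p_i$ is the projection of the polarisation tensor on arm $i$, and $\hat{\mathbf k}$ is the direction of propagation. The function $S$ is smooth and positive, and grows as $f^{-4}$ when $f\to0$.

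The two-component functions $G_i$ are sums of sinc functions multiplied by phases. They are entire in $f$ and smooth in $\hat{\mathbf k}$. At $f=0$ the Michelson responses are proportional to the differences $p_i-p_j$. The sum in (10) therefore vanishes there only if $p_1=p_2=p_3$.

### 2.5 Likelihood evaluation

For an injected waveform $h$ of SNR $\rho$, completing the square gives

$$b(h+n)=e^{\rho^2/2+\langle n|h\rangle}I,\qquad I=\int e^{\langle n|g-h\rangle-\|g-h\|^2/2}\,\pi(dg).\tag{11}$$

We define the Occam penalty of $h$ by $\Omega=\frac12-\ln\pi(\|g-h\|\le1)$. The next lemma is a form of Schwartz's argument [16].

**Lemma 3.** (a) There is a non-random vector $v$ with $\|v\|\le1$ such that $\ln I\ge\langle n|v\rangle-\Omega$.

(b) Suppose that the support of $\pi$ is covered by $M$ unit balls centred in it, and that $h$ is at distance at least $\Delta>0$ from the support. For each $\xi$ there is an event $\mathcal A$ with

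$$P(\mathcal A^c)\le M\bar\Phi(\xi),\qquad E[I;\mathcal A]\le\bar\Phi(\Delta-1-\xi).$$

*Proof.* For (a), restrict the integral to $\|g-h\|\le1$ and apply Jensen's inequality. The vector $v$ is the mean of $g-h$ on that ball.

For (b), let $u_j$ be the unit vector from $h$ towards the $j$th centre. Let $\mathcal A$ be the event that $\langle n|u_j\rangle\le\xi$ for all $j$. If $g$ lies in ball $j$, then $\langle g-h|u_j\rangle\ge\Delta-1$. The integrand in (11) shifts the mean of $n$ to $g-h$, and under that shift $\mathcal A$ has probability at most $\bar\Phi(\Delta-1-\xi)$. Integrating over $g$ completes the proof. ∎

### 2.6 Priors

Theorems 1 and 2 hold for all priors. For the LISA application we follow [1]. The sky position and polarisation are isotropic, and the arrival time is uniform. The frequencies $f_{\max}$ and $f_c$ are uniform on $[0.001,0.5]$ Hz, and $Q$ is uniform on $[1,10]$. The amplitude is log-uniform on $[A_{\min},A_{\max}]$.

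In the limit $N\to\infty$ the threshold SNR grows. We therefore let $A_{\max}$, $1/A_{\min}$ and the segment length grow as powers of $L$, in fixed units.

The spectra (10) have bounded variation, so the whitened waveforms decay as $O(A/|t-t_c|)$. We keep arrival times at least $A_{\max}^2L$ from the ends of a segment, and take the segments at least $L$ times as long as this margin. This excludes a fraction $O(1/L)$ of arrival times. Cutting a waveform to its segment then changes it by $o(1)$ in norm.

Each waveform is Lipschitz in its six or seven parameters, with constant $O(A_{\max})$. A grid of spacing $1/O(A_{\max})$ therefore gives, uniformly for sources in either prior,

$$\ln M=O(\ln L),\qquad\Omega=O(\ln L).\tag{12}$$

## 3. Results

### 3.1 Detection threshold

Fix any waveform $\hat h$ of unit norm and inject $\rho\hat h$. It need not belong to either model. Let $\rho_m$ be the SNR at which $b_m(\rho\hat h+n)$ exceeds $N$ with probability one half. Set $\rho_m=\infty$ if this never happens.

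**Theorem 1.** For every prior and every $\hat h$, the threshold $\rho_m$ is unique and at least $\sqrt{2L}$. For $0<\epsilon<1$ and $0\le k<\epsilon L$,

$$\begin{aligned}P(b_m>Ne^{-k})&\le\bar\Phi\big(\sqrt{2\epsilon(\epsilon L-k)}\big)&&\text{if }\rho\le(1-\epsilon)\rho_m,\\ P(b_m\le Ne^{k})&\le\bar\Phi\big(\sqrt{2\epsilon(\epsilon L-k)}\big)&&\text{if }\rho\ge(1+\epsilon)\rho_m.\end{aligned}\tag{13}$$

For each $\epsilon$ and $k$, some prior attains both bounds. The evidence of the whole stream is

$$B_m=c_m+\frac{b_m(s_J)}N+r_m,\qquad E\min(1,|r_m|)\le2\delta+2\eta(N)+\frac1N,\tag{14}$$

where $r_m$ does not depend on the injection.

*Proof.* For $u\ge0$ define

$$z(u,\rho)=\Phi^{-1}\big(P\{\ell_m(\rho\hat h+n)\le u\}\big).$$

By (3), $z(u,0)\ge\sqrt{2u}$. By the Neyman–Pearson lemma, a shift of norm $\rho$ changes $\Phi^{-1}$ of any Gaussian probability by at most $\rho$. Hence $z(u,\rho)\ge\sqrt{2u}-\rho$. Also $z<\infty$, since a non-constant convex function is unbounded above.

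The set $\{(n,u,\rho):\ell_m(\rho\hat h+n)\le u\}$ is convex. Applying (2) to its sections shows that $z$ is jointly concave in $(u,\rho)$. Thus $z(L,\cdot)$ starts positive and has at most one positive zero, which is $\rho_m\ge\sqrt{2L}$.

Put $u_0=L-k/\epsilon>0$. In the first case of (13), $\rho'=\rho/(1-\epsilon)$ satisfies $z(L,\rho')\ge0$. Since

$$(L-k,\rho)=(1-\epsilon)(L,\rho')+\epsilon(u_0,0),$$

concavity gives $z(L-k,\rho)\ge\epsilon\sqrt{2u_0}$.

In the second case, $\rho'=\rho/(1+\epsilon)$ satisfies $z(L,\rho')\le0$. Since

$$(L,\rho')=\frac{(L+k,\rho)+\epsilon(u_0,0)}{1+\epsilon},$$

concavity gives $z(L+k,\rho)\le-\epsilon\sqrt{2u_0}$. These are the bounds (13).

For the prior concentrated on the single template $\sqrt{2u_0}\,\hat h$, we have $z=(u+u_0)/\sqrt{2u_0}-\rho$. Every step is then an equality at $\rho=(1\mp\epsilon)\rho_m$.

Finally, $r_m=N^{-1}\sum_{i\ne J}b_m(n_i)-c_m$. With probability at least $1-2\eta(N)$, none of these noise segments is loud. In that case $r_m=N^{-1}\sum_{i\ne J}(Y_i-c_m)-c_m/N$, and (14) follows from Lemma 2. ∎

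The value of the threshold depends on the waveform and the prior. Its relative width is always $O(L^{-1/2})$, however many parameters or posterior modes the model has.

### 3.2 Model selection using Bayesian evidence

#### 3.2.1 Individual waveforms

We can now describe the evidence ratio as the SNR of a fixed waveform is raised, which is the experiment performed in [1].

**Corollary.** Let $N\to\infty$, with $\epsilon<1$ and $\epsilon\sqrt L\to\infty$. Suppose that $c_1$ and $c_2$ are bounded away from zero. For every waveform, the following hold with probability tending to one.

1. If $\rho\le(1-\epsilon)\min(\rho_1,\rho_2)$, then $B_1/B_2=c_1/c_2+o(1)$, as in pure noise.
2. If $(1+\epsilon)\rho_1\le\rho\le(1-\epsilon)\rho_2$, then $B_1\ge N^{\epsilon/2}$ and $B_1/B_2\ge N^{\epsilon/2}/2$.
3. If $\rho\ge(1+\epsilon)\max(\rho_1,\rho_2)$, then $B_1/B_2=(1+o(1))\,b_1(s_J)/b_2(s_J)$.

The bursts detected only by the wrong model, namely those with $(1+\epsilon)\rho_2\le\rho\le(1-\epsilon)\rho_1$, have $\pi_1$-probability at most $(1+o(1))N^{-\epsilon}$.

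*Proof.* Take $k=\epsilon L/2$ in (13). Outside an event of probability $\bar\Phi(\epsilon\sqrt L)$, the term $b_m/N$ is at most $N^{-\epsilon/2}$ below threshold and at least $N^{\epsilon/2}$ above it. Substitution in (14) gives the three cases.

Each burst in the final statement has $b_2/b_1\ge N^\epsilon$ with probability at least $1-2\bar\Phi(\epsilon\sqrt L)$. Under $\gamma_1$ the ratio $b_2/b_1$ has mean one, so Markov's inequality gives the bound. ∎

The evidence ratio therefore stays flat until one model detects the burst. It then moves in favour of that model, unless the other detects it at nearly the same SNR. The wrong model is clearly first for only a vanishing fraction of the prior.

#### 3.2.2 Comparison with all other methods

It remains possible that some statistic could extract information from bursts below threshold. To exclude this, we compare experiments in the sense of Le Cam [17].

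Define the *erasure report* as follows. If a burst is present and its segment is loud, the report contains the data of that segment. Otherwise the report is blank.

**Theorem 2.** For all priors $\pi_1,\pi_2$ and all $N$ and $d$, the following hold.

(a) Any decision rule based on the stream can be imitated from the erasure report. Its probabilities are unchanged under $P_0$, and change by at most $\delta$ under $P_1$ and $P_2$.

(b) Any rule based on the report can be imitated from the stream, with changes of at most $2\eta(N)$.

(c) With $\mathcal C=\int_{\mathcal D}\min(b_1,b_2)\,d\gamma$,

$$\Big|\,\mathrm{TV}(P_1,P_2)-\Big[\max_m\mathrm{TV}(P_m,P_0)-\mathcal C\Big]\Big|\le2\delta+4\eta(N).\tag{15}$$

(d) For some priors, no imitation in (a) has error smaller than $(\frac23-o(1))\ln L/(4\sqrt{\pi L})$. The general bound in (7) is therefore of optimal order.

*Proof.* (a) From a blank report, simulate a stream of pure noise. From a report $x$, put $x$ in a random segment and fill the others with noise. Under $P_0$ the simulation is exact. Under model $m$, the simulated stream has density

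$$c_m+\frac1N\sum_i b_m(s_i)\mathbf 1\{s_i\in\mathcal D\}$$

relative to $P_0$. This differs from the true density $B_m$ by $N^{-1}\sum_i(Y_i-c_m)$. By (8), the total variation distance is at most $\delta$.

(b) Report the first loud segment, or a blank if there is none. This agrees with the erasure report unless a pure-noise segment is loud, which has probability at most $2\eta(N)$.

(c) For the erasure report, the distance between model $m$ and noise is $1-c_m$. The distance between the models is $1-\min(c_1,c_2)-\mathcal C$. The expression in (15) thus vanishes exactly for the report. By (a) and (b), passing to the stream changes the first distance by an amount in $[-2\eta(N),\delta]$. It changes the second by an amount in $[-4\eta(N),2\delta]$. This proves (15).

(d) Let both priors be the same single template, of SNR $\sqrt{2L}$. Under $\gamma_1$, $\ln b$ is normal with mean $L$ and variance $2L$, so $c_1=1/2$. Test noise against signal, with prior probabilities $1/3$ and $2/3$. The smallest error probability is $1/3$ from the report. From the stream it is

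$$\tfrac23E_0\min(B,\tfrac12)=\tfrac13-\tfrac23E_0(\tfrac12-B)_+.$$

Put $\tau=N\ln L/\sqrt L$. By (4), with $P_0$-probability $1-O(1/\ln L)$, every segment has $b\le\tau$. Given this event, the mean of $B$ is

$$\frac{\gamma_1(b\le\tau)}{\gamma(b\le\tau)}=\Phi\Big(\frac{\ln\tau-L}{\sqrt{2L}}\Big)+O(1/\tau)=\frac12-(1+o(1))\frac{\ln L}{4\sqrt{\pi L}}.$$

Hence $E_0(\frac12-B)_+\ge(1-o(1))\ln L/(4\sqrt{\pi L})$. An imitation must have error at least as large as the gap between the two error probabilities. ∎

At equal prior odds, $\mathcal C/2$ is the probability that a burst is loud and is mislabelled by an analyst who knows its segment. Equation (15) thus gives a necessary and sufficient condition for the coincidence seen in [1]. The power to classify asymptotically equals the larger of the two powers to detect if and only if $\mathcal C\to0$.

The bounds have content at realistic $N$. Four years contain about $N=4000$ of the 32768 s segments used in [1], and both amplitude priors there have $\Lambda>5.29$. Take $\tau=1000$ in (6). Bound $\eta$ by $1$, $0.34$ and $0.19$ on $[0,2]$, $[2,10]$ and $[10,100]$, and use (5) above $100$. The two integrals are then less than $76$ and $0.041$. This gives $\delta<0.14$ and $2\eta(N)<0.05$, whatever the waveform shapes.

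### 3.3 Cosmic strings and sine-Gaussians

We next show that the confusion vanishes for the families of [1]. Let $F$ be the supremum of the absolute normalised overlap between a cusp and a sine-Gaussian, before cutting to segments. The supremum runs over all shapes, sky positions, polarisations and arrival times.

**Lemma 4.** $F<1$.

*Proof.* The three numbers $p_i$ determine the restriction of the polarisation tensor to the plane of LISA. For linear polarisation this restriction has non-positive determinant. Equal nonzero $p_i$ would make it a nonzero multiple of the identity, whose determinant is positive.

The normalised vectors $p/|p|$ therefore lie in a compact set containing no vector with equal components. Let $p$ range over this set independently of $\hat{\mathbf k}$. The sum in (10) is then never identically zero. Consequently, the normalised waveforms of each family at $t_c=0$ lie in a compact subset of $L^2$ whose members all have the form (10).

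By the Riemann–Lebesgue lemma and compactness, overlaps tend to zero uniformly as the relative time shift grows. If $F=1$, the supremum would thus be attained, and two such waveforms would be proportional.

Consider this proportionality on $0<f<1$ mHz, in a channel where the response is not identically zero. By (9) and (10), $f^{-4/3}$ would agree there with a function meromorphic in the whole plane. The cube of that function would be $f^{-4}$. This is impossible, because a pole of a cube has order divisible by three. ∎

**Theorem 3.** Use the models and priors of Sections 2.3–2.6. Inject any source from either prior, with SNR $\rho=\sqrt{2L}+y$ for fixed $y$. Label its own model 1. For each fixed $K>1$, uniformly over sources,

$$P\big(B_1>K\max(1,B_2)\big)\to\Phi(y).\tag{16}$$

Within the burst's own segment,

$$P(b_1\le Kb_2)\le N^{-(1-F^2)/4+o(1)}.\tag{17}$$

No method with vanishing false alarm probability detects the source with probability above $\Phi(y)+o(1)$. This holds even if the method knows everything about the source except its segment.

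*Proof.* Apply Lemma 3(a) to $\pi_1$, and Lemma 3(b) to $\pi_2$ with $\xi=\Delta/2$ and $\Delta\ge2$. Outside an event of probability $\bar\Phi(\Delta/2)$, we have $I_1\ge e^{-\Omega-\Delta/2}$. Markov's inequality for $I_2$ on $\mathcal A$ then gives

$$\begin{aligned}P(b_1\le Kb_2)&\le(M+1)\bar\Phi(\Delta/2)+Ke^{\Omega+\Delta/2}\,\bar\Phi(\Delta/2-1)\\&\le\big(M+1+Ke^{\Omega+\Delta}\big)e^{-\Delta^2/8}.\end{aligned}\tag{18}$$

By Lemma 4 we may take $\Delta=\rho\sqrt{1-F^2}-o(1)$. Together with (12), this proves (17).

By (11) and Lemma 3(a),

$$P(b_1>NL)\ge\Phi\Big(\frac{\rho^2/2-\Omega-L-\ln L}{\|h+v\|}\Big)\to\Phi(y).$$

On this event $B_1\ge b_1/N>L$. The other segments contribute to $B_2$ a term of mean at most one, which is below $L/2K$ with probability tending to one. By (17) with $2K$ in place of $K$, also $b_2<b_1/2K$ with probability tending to one. These facts give the lower bound in (16).

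For the converse, apply Theorem 2(a) with both priors concentrated on the true waveform. The report is blank with probability $\Phi((L-\rho^2/2)/\rho)\to\bar\Phi(y)$. A test with false alarm probability $\alpha$ therefore has power at most $\Phi(y)+\alpha+o(1)$. By (14), the test $B_1>K$ has $\alpha\to0$, which gives the upper bound in (16). ∎

Ignorance of the waveform parameters and of the source type thus costs no SNR in the limit. This includes the sine-Gaussian with $f_c=2$ mHz and $Q=2$, which was the exception in [1].

The exponent $\Delta^2/8$ in (18) cannot be improved for both members of a closest pair. For any rule separating two waveforms at distance $\Delta$, the error probabilities sum to at least $2\bar\Phi(\Delta/2)$.

### 3.4 Unmodelled bursts

A ratio between two models cannot show that either is correct. We now take as the alternative every waveform at distance at least $\Delta$ from the support of a template prior $\pi$. Thus $\Delta$ is a lower bound on the SNR left after the best template is subtracted.

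We may treat the segment as known. By Lemma 2, the probability that a pure-noise segment is loud tends to zero. The segment dimension $d$ is the time–frequency volume available to the burst.

We use the absolute evidence of the segment $x$, in the form

$$R=\|x\|^2-2\ln b(x)=-2\ln\mathcal Z+\text{constant}.\tag{19}$$

Using the evidence to test fit is an established idea [18,19]. The $\sqrt d$ separation rate and the method of the lower bound below come from Gaussian minimax testing [20]. We show that the evidence attains the exact limit against a whole template family.

**Theorem 4.** Let $d,\Delta\to\infty$, with $\Delta^2/(2\sqrt{2d})\to\kappa\in[0,\infty]$. Suppose that $\ln M=o(\Delta^2)$. Let $\mathcal G$ be a nonempty subset of the support on which $\Omega=o(\Delta^2)$ uniformly. Accept the model when $R\le d+\Delta^2/2$.

The worst-case probability of rejecting a member of $\mathcal G$ is then at most $\bar\Phi(\kappa)+o(1)$. So is the worst-case probability of accepting an alternative waveform. For every other rule, these two worst-case probabilities sum to at least $2\bar\Phi(\kappa)-o(1)$.

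*Proof.* By (11), $R=\|n\|^2-2\ln I$. For a member of $\mathcal G$, Lemma 3(a) gives $-2\ln I\le o(\Delta^2)$ with probability tending to one.

For an alternative waveform, use Lemma 3(b) with $\xi=\sqrt{2\ln M}+\sqrt\Delta=o(\Delta)$. Markov's inequality shows that, with probability at least $1-e^{-\Delta/2}-e^{-\Delta}$,

$$-2\ln I\ge(\Delta-1-\xi)^2-2\Delta=(1-o(1))\Delta^2.$$

Either error therefore requires $\|n\|^2-d$ to deviate by $(\frac12-o(1))\Delta^2$ in a specified direction. The central limit theorem gives both upper bounds.

For the lower bound we may assume $\kappa<\infty$, so that $\ln M=o(d)$. Fix $h\in\mathcal G$ and $\lambda>1$. Add to $h$ a Gaussian vector $w$ whose components are independent, with variance $\sigma^2=\lambda\Delta^2/d$.

Let $g_j$ be the centres of the cover, and let $u_j$ be a unit vector parallel to $g_j-h$. Then

$$\|h+w-g_j\|^2\ge\|w\|^2-\langle w|u_j\rangle^2.$$

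With probability tending to one, $\|w\|^2=(\lambda+o(1))\Delta^2$ and $\max_j\langle w|u_j\rangle^2\le O(\sigma^2\ln(Md))=o(\Delta^2)$. Hence $h+w$ is an alternative waveform with probability tending to one.

Up to an error $o(1)$, any rule must therefore separate $\mathcal N(h,\mathbb I)$ from $\mathcal N(h,(1+\sigma^2)\mathbb I)$. The best test is a threshold on $\|x-h\|^2$. After standardisation, this statistic has limiting laws $\mathcal N(0,1)$ and $\mathcal N(2\lambda\kappa,1)$. The errors thus sum to at least $2\bar\Phi(\lambda\kappa)-o(1)$. Letting $\lambda\downarrow1$ completes the proof. ∎

At the detection threshold of a parametric family, $\rho^2=(2+o(1))L$, and (12) supplies the hypotheses on $M$ and $\Omega$. To exclude a fixed fractional residual $\Delta^2=\mu\rho^2$, we obtain

$$\kappa=\lim\frac{\mu L}{\sqrt{2d}}.\tag{20}$$

A burst can therefore be reliably confirmed as a member of the family at its detection threshold, against all such alternatives in the segment, if and only if $d=o(\ln^2N)$. For larger volumes the required SNR grows as $d^{1/4}$, and no method can avoid this.

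## 4. Discussion

The coincidence reported in [1] for two families is a case of a general law. For arbitrary priors, the evidence is asymptotically constant below a sharp threshold, and no other statistic can recover information about a burst that is not loud. The only obstacle to classifying a detected burst is the confusion $\mathcal C$ that would remain if its segment were known.

For cusps and sine-Gaussians this confusion vanishes, and the evidence reaches the efficiency of a search that knows the waveform. Theorem 4 answers the question about unmodelled bursts left open in [1]. It needs no second model, and it identifies the time–frequency volume at which the coincidence fails.

Theorems 1 and 2(a)–(c), and the bound (18), hold at finite $N$. The corollary and Theorems 3 and 4 are asymptotic, and convergence in $\ln N$ is slow. We have not evaluated $F$ numerically, and we do not claim a measured threshold below the SNR of 7 found in [1]. At such SNRs the Occam penalty matters, and a fitting factor close to one can leave appreciable confusion.

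We have assumed one burst, Gaussian noise with a known spectrum, and exact evaluation of the evidence. Sampling errors, glitches and dense populations of weak bursts require separate treatment. Within these assumptions, Theorems 1 and 2 apply unchanged to ground-based networks and to non-parametric burst priors.
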